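\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bf Necessary and sufficient conditions for clustering consistency with Dirichlet process mixtures\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dirichlet process mixtures are a standard tool for clustering, and their concentration parameter is usually given a prior. Ascolani, Lijoi, Rebaudo and Zanella proved that the posterior can then recover the number of components of a finite mixture. They require a location kernel with bounded support on the line, components with disjoint supports, and a prior that is polynomial at the origin and has a light enough tail. We replace these sufficient conditions by necessary and sufficient ones. For the same kernels and an arbitrary prior, consistency holds if and only if the supports are disjoint and the origin lies in the support of the prior. In dimension $d$, separation gives way to a covering condition, which every mixture with at most $d$ components satisfies, however much they overlap. Both facts follow from one criterion, which also applies to kernels on the line that vanish at the boundary or have unbounded support. With unbounded support and a Gamma prior, only a single component can be recovered, and the threshold lies at doubly exponential tails.
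\end{abstract}

\noindent{\bf Key words}: Bayesian nonparametrics; Clustering; Concentration parameter; Dirichlet process mixture; Number of components; Posterior consistency.

\section{Introduction}

The Dirichlet process (Ferguson, 1973) is a discrete random probability measure, and mixing a kernel with respect to it gives the Dirichlet process mixture (Lo, 1984). Observations that share an atom form a cluster, so the model yields a posterior for the number $K_n$ of clusters among $n$ observations. When the data come from a mixture of $t$ kernels, it is natural to ask whether this posterior concentrates at $t$.

Convergence of the mixing measure (Nguyen, 2013) does not answer the question, because it ignores clusters of negligible weight. For a fixed concentration parameter $\alpha$ the answer is negative (Miller and Harrison, 2013, 2014), and Alamichel et al.\ (2024) extend this to other priors. For smooth location kernels and large fixed $\alpha$, Ascolani (2026) shows that $K_n$ is of order $\log n$ a posteriori.

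In applications $\alpha$ usually has a prior $\pi$ (Escobar and West, 1995). To our knowledge, the most general positive result in that case is Theorem~1 of Ascolani et al.\ (2023), which proves consistency under three groups of hypotheses. The kernel is a location family on the line, bounded away from zero on an interval and zero elsewhere. The true components have disjoint supports. The prior $\pi$ has a density that behaves like a power at the origin, and moments dominated by those of a Gamma law of sufficiently large rate; in their uniform example the rate must be at least $38$. The authors suggest relaxing the separation and treating other kernels.

Here we determine exactly when consistency holds. For their kernels, the hypotheses on $\pi$ reduce to the single necessary condition $0\in\supp\pi$. Separation cannot be relaxed on the line, under any prior. In higher dimension it can, and we identify the geometric condition that replaces it. We also find the exact rate of convergence. These results follow from a criterion of the form $\Lambda_n\varepsilon_n\to0$, where $\varepsilon_n$ depends only on $\pi$ and $t$, and $\Lambda_n$ does not depend on $\pi$. The same criterion governs a much wider class of kernels on the line.

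\section{Dirichlet process mixtures and random partitions}

Let $g$ be a density on $\R^d$ and let $\pi$ be any probability measure on $(0,\infty)$. The model is
\begin{equation}\label{model}
X_i\mid\theta_i\stackrel{\rm ind}{\sim}g(\cdot-\theta_i),\qquad
\theta_i\mid\tilde P\stackrel{\rm iid}{\sim}\tilde P,\qquad
\tilde P\mid\alpha\sim\mathrm{DP}(\alpha,Q_0),\qquad\alpha\sim\pi .
\end{equation}
We write $\pr$ for probabilities and densities under \eqref{model}. The vector $\theta_{1:n}$ is described by a \emph{configuration}: a partition of $\{1,\dots,n\}$ into $K_n$ clusters $A_l$, each with a parameter $\hat\theta_l$. Let $\tau_s(n)$ be the set of partitions into $s$ blocks. For an event $F$ determined by $(\theta_{1:n},X_{1:n})$, put
\[
M_s(F)=\sum_{A\in\tau_s(n)}\int\one_F\prod_{l=1}^s\Big\{(|A_l|-1)!\prod_{i\in A_l}g(X_i-\hat\theta_l)\,Q_0(\mathrm d\hat\theta_l)\Big\},
\]
and write $M_s$ when the indicator is absent. With $\alpha^{(n)}=\alpha(\alpha+1)\cdots(\alpha+n-1)$, the law of the partition (Antoniak, 1974) gives
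\begin{equation}\label{post}
\pr(\mathrm d\alpha,K_n=s,F\mid X_{1:n})=\frac{\alpha^s}{\alpha^{(n)}}\,\frac{M_s(F)}{\pr(X_{1:n})}\,\pi(\mathrm d\alpha).
\end{equation}

The data are independent draws from the law $P$ with density
\begin{equation}\label{truth}
f(x)=\sum_{j=1}^tp_j\,g(x-\theta_j^*),
\end{equation}
where the weights are positive and the locations are distinct. \emph{Consistency} means that $\pr(K_n=t\mid X_{1:n})\to1$ in probability under \eqref{truth}. The symbols $E_P$ and $O_P$ also refer to \eqref{truth}.

Positive constants $c,C$ may depend on $g,Q_0,\pi,P$ and may change from line to line. Inequalities are meant for large $n$, and $\asymp$ denotes equality up to constant factors.

\section{Main consistency results}\label{sec:main}

One assumption on the base measure is in force throughout.
\begin{itemize}
\item[$B0$.] $Q_0$ has a bounded density $q_0$, which is bounded away from zero in a neighbourhood of each $\theta_j^*$.
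\end{itemize}
The criterion involves two sequences. The first is the prior mean of $\alpha$ given $t$ clusters,
\begin{equation}\label{eps}
\varepsilon_n=\int\alpha\,\pi_n(\mathrm d\alpha),\qquad\pi_n(\mathrm d\alpha)\propto\frac{\alpha^t}{\alpha^{(n)}}\pi(\mathrm d\alpha),
\end{equation}
which is finite for $n>t$. For the second, let $N>1$ be real and define
\begin{gather}
S_N=\{x:g(x)\ge1/N\},\qquad U_N=\bigcup_{j=1}^t(\theta_j^*+S_N),\qquad h_N(\theta)=\int_{U_N^c}g(x-\theta)\dd x,\nonumber\\
\ell_N(\theta)=\min\{\log N,\,-\log h_N(\theta)\},\qquad\Lambda_N=\int\ell_N(\theta)\,Q_0(\mathrm d\theta).\label{Lambda}
\end{gather}
Thus $h_N(\theta)$ is the mass that a kernel at $\theta$ puts where the true density is very small. The function $\Lambda_N$ is nondecreasing. For large $N$ it satisfies $c\le\Lambda_N\le\log N$, since $h_N$ is continuous and $h_N(\theta_1^*)<1$.

\subsection{Location families with bounded support}

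We start with the following kernels, in any dimension $d\ge1$.
\begin{itemize}
\item[$B1$.] $g$ vanishes outside a compact set $S$ with Lipschitz boundary. That is, near each boundary point $S$ is, after a rotation, the region below the graph of a Lipschitz function. Every convex body qualifies.
\item[$B2$.] The restriction of $g$ to $S$ is Lipschitz and strictly positive.
\end{itemize}
For $d=1$ and $S=[a,b]$, assumptions $B0$--$B2$ are the hypotheses on $g$ and $Q_0$ of Ascolani et al.\ (2023), in the form $T1$--$T4$ used in their proof. The support of $P$ is $U=\bigcup_j(\theta_j^*+S)$. The locations at which it covers a whole kernel form the set
\[
Z=\{\theta:\theta+S\subseteq U\}.
\]

\begin{Thm}\label{th:bounded}
Assume $B0$--$B2$. For every prior $\pi$ and every $P$ as in \eqref{truth}, consistency holds if and only if $\Lambda_n\varepsilon_n\to0$.

If $S$ is semialgebraic, for instance an interval, an ellipsoid or a polytope, this is equivalent to
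\begin{equation}\label{geom}
0\in\supp\pi\qquad\text{and}\qquad Q_0(Z)=0 .
\end{equation}
For such $S$, under \eqref{geom}, the ratio $\pr(K_n\ne t\mid X_{1:n})/\varepsilon_n$ is bounded away from zero and infinity in probability.
\end{Thm}

The prior needs no density, no moments and no regularity at the origin. The geometric condition behaves differently on the line and in higher dimension.

\begin{Cor}\label{cor:geom}
Assume $B0$--$B2$.
\begin{itemize}
\item[\rm(1)] If $d=1$ and $S=[a,b]$, consistency holds if and only if $0\in\supp\pi$ and $|\theta_j^*-\theta_l^*|>b-a$ for all $j\ne l$.
\item[\rm(2)] If $0\in\supp\pi$, consistency holds whenever the $\theta_j^*$ lie in a common hyperplane. In particular, it holds for every mixture with $t\le d$.
\item[\rm(3)] If $S$ is a ball and $q_0$ is positive and continuous, there is a mixture with $t=d+1$ for which no prior gives consistency.
\end{itemize}
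\end{Cor}

Part (1) contains the consistency statements in Theorems 1 and 2 of Ascolani et al.\ (2023), and shows that their separation condition is sharp. For a Gamma prior with any shape and rate, $\varepsilon_n\asymp1/\log n$, so this is the exact order of the posterior error.

\subsection{General location families on the line}

Now let $d=1$, and allow $g$ to vanish at the ends of its support or to have unbounded support.
\begin{itemize}
\item[$C1$.] $g$ has bounded variation. It is bounded away from zero on some interval $[a',b']$ with $a'<b'$, and monotone on each of $(-\infty,a')$ and $(b',\infty)$.
\item[$C2$.] $\int|x|^\kappa g(x)\dd x<\infty$ for some $\kappa>0$.
\item[$C3$.] If $g$ has unbounded support, then $\int\sup_{|v|\le\delta}q_0(\theta+v)\dd\theta\to1$ as $\delta\to0$.
\end{itemize}
Assumption $C1$ holds for every bounded unimodal density. Assumption $C3$ holds if $q_0$ is continuous almost everywhere and dominated by an integrable decreasing function of $|\theta|$. Some statements use the following condition on the prior.
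\begin{itemize}
\item[$A$.] $\pi\{(0,x]\}\asymp x^\beta$ as $x\to0$, for some $\beta>0$.
\end{itemize}
It is met by all Gamma and half-Cauchy priors, and by every prior admitted in Ascolani et al.\ (2023).

\begin{Thm}\label{th:line}
Assume $B0$ and $C1$--$C3$, and let $P$ be as in \eqref{truth}. Suppose either that $\pi$ satisfies $A$, or that $\pi$ is arbitrary and $\Lambda_n/\log n$ is within constant factors of a monotone sequence. Then consistency holds if and only if $\Lambda_n\varepsilon_n\to0$.
\end{Thm}

The monotonicity condition only excludes oscillating tails, and it holds in all the examples below. To make the criterion explicit, let $w_N$ be the Lebesgue measure of $S_N$. Let $\Delta=\min_{j\ne l}|\theta_j^*-\theta_l^*|$, with $\Delta=\infty$ if $t=1$.

\begin{Lem}\label{lem:explicit}
Under $B0$, $C1$ and $C2$, as $N\to\infty$,
\begin{equation}\label{explicit}
\Lambda_N\asymp1+\int_1^N\min(1,w_N-w_r)\frac{\mathrm dr}{r}+\log^+\frac1{\max(\Delta-w_N,1/N)} .
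\end{equation}
\end{Lem}

\begin{Cor}\label{cor:line}
Assume $B0$ and $C1$--$C3$, and let $w_\infty\le\infty$ be the length of the support of $g$.
\begin{itemize}
\item[\rm(1)] Under $A$, consistency holds if and only if $w_{N^2}-w_N\to0$ and, for each $\delta>0$, $\Delta-w_N\ge N^{-\delta}$ for all large $N$. In particular, it holds whenever $w_\infty<\Delta$.
\item[\rm(2)] If $w_\infty<\Delta$ and $\int_{\{g>0\}}\log g(x)\dd x>-\infty$, consistency holds if and only if $0\in\supp\pi$.
\item[\rm(3)] If $\Delta<w_\infty$, no prior gives consistency.
\end{itemize}
\end{Cor}

\subsection{Specific examples}

For the triangular, Epanechnikov and bounded Beta kernels, $w_\infty-w_N\le CN^{-c}$. By \eqref{explicit}, $\Lambda_n\asymp1$ if $\Delta>w_\infty$, and $\Lambda_n\asymp\log n$ otherwise. In view of Proposition~\ref{prop:prior} below, Corollary~\ref{cor:geom}(1) holds for these kernels without change.

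For $g(x)\propto\exp\{-(1-x^2)^{-\kappa}\}$ on $(-1,1)$, we have $2-w_N\sim(\log N)^{-1/\kappa}$. If $\Delta>2$, then $\Lambda_n$ is of order $1$, $\log\log n$ or $(\log n)^{1-1/\kappa}$, according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. An inverse Gamma prior has $\varepsilon_n\asymp(\log n)^{-1/2}$ by Laplace's method, so it gives consistency exactly when $\kappa<2$. If $\Delta=2$, the last term in \eqref{explicit} is only of order $\log\log n$. A Gamma prior therefore gives consistency for this kernel even when the supports touch.

For $g(x)\propto\exp\{-\exp(|x|^\kappa)\}$, we have $w_N=2\{\log(\log N+\text{const})\}^{1/\kappa}$. With $t=1$ and a Gamma prior, consistency holds exactly when $\kappa>1$. So bounded support is not necessary, but the tails must be extremely light. The normal, Laplace and Student kernels all violate $w_{N^2}-w_N\to0$.

\section{Methodology and proof technique}\label{sec:method}

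\subsection{The role of the prior on the concentration parameter}

Following Ascolani et al.\ (2023), we use \eqref{post} to factor the posterior odds into a prior term and a likelihood term,
\[
\frac{\pr(K_n=t+k\mid X_{1:n})}{\pr(K_n=t\mid X_{1:n})}=\int\alpha^k\pi_n(\mathrm d\alpha)\;\frac{M_{t+k}}{M_t}.
\]
Their moment condition serves to sum this over $k$. We show instead that the data rule out large $\alpha$ under any prior, after which only the first moment $\varepsilon_n$ matters.

\begin{Prop}\label{prop:prior}
Let $\pi$ be arbitrary.
\begin{itemize}
\item[\rm(1)] The sequence $\varepsilon_n$ is nonincreasing and at least $c/n$. It tends to zero if and only if $0\in\supp\pi$.
\item[\rm(2)] If $t\ge2$, then $\limsup\varepsilon_n\log n\ge1/2$.
\item[\rm(3)] Under $A$, $\varepsilon_n\asymp1/\log n$.
\end{itemize}
\end{Prop}

Part (3) is a variant of their Proposition 3. Part (2) says that, with two or more components, no prior can compensate for $\Lambda_n\asymp\log n$.

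\subsection{Asymptotic behaviour of the likelihood term}

The form of $\Lambda_n$ has a simple explanation. A spurious cluster of size $r$ at $\theta$ has prior weight about $\alpha/r$, and its points all fall in $U_n$ with probability $\{1-h_n(\theta)\}^r$. Summing over $r\le n$ and integrating over $\theta$ gives roughly $\alpha\Lambda_n$.

The next two propositions make this precise. Both assume $B0$, together with either $B1$--$B2$ or $C1$--$C3$. We put $n'=\lceil n^{1/25}\rceil$.

\begin{Prop}\label{prop:lower}
For every $\pi$ and $P$, with probability tending to one,
\[
\pr(K_n\ne t\mid X_{1:n})\ge c\min(1,\Lambda_{n'}\varepsilon_n).
\]
\end{Prop}

\begin{Prop}\label{prop:upper}
Suppose that $t=1$ or $\Lambda_n=o(\log n)$. Then, for every $\pi$,
\[
\pr(K_n\ne t\mid X_{1:n})=O_P(\Lambda_{n^C}\,\varepsilon_{n'}).
\]
If $\Lambda_n$ is bounded, the left side is $O_P(\varepsilon_n)$.
\end{Prop}

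The lower bound develops the idea of Miller and Harrison (2014) of detaching a singleton from a cluster; see also Yang et al.\ (2019). We detach sets of polynomial size, drawn from several clusters at once.

The upper bound is a first moment argument, as in Ascolani et al.\ (2023). Since $\varepsilon_n$ may decrease arbitrarily slowly, we cannot afford to lose any unbounded factor. Under $B1$--$B2$ we match a sharp lower bound on $M_t$ with tests that locate the edge of each component to within $1/n$. Sharp evidence bounds are used in a related way, for smooth kernels, by Rousseau and Mengersen (2011) and Ascolani (2026). Under $C1$--$C3$ the order of $M_t$ depends on fine properties of $g$. We avoid computing it by using the translation invariance of the flat-prior posterior (Pitman, 1939). Both arguments allow clusters that mix points from different components, which can occur even when the supports are disjoint.

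\section{Discussion}

A prior on $\alpha$ removes a spurious cluster only if the data can detect it while its size is still $n^{o(1)}$, apart from the case $t=1$ with a prior extremely concentrated at zero. For kernels with a sharp edge, this requires that the support of the data cannot hide an additional kernel. Where the criterion fails, other remedies are available, such as letting $\alpha$ depend on $n$ (Ohn and Lin, 2023) or post-processing the posterior (Guha et al., 2021).

Some cases remain open. Theorem~\ref{th:line} does not cover a prior violating $A$ combined with an oscillating $\Lambda_n/\log n$. There, Propositions~\ref{prop:lower} and~\ref{prop:upper} give a necessary and a sufficient condition that need not coincide. For $d\ge2$ we have treated only kernels satisfying $B1$--$B2$. We have not considered unbounded densities, unknown scale parameters or misspecified kernels.

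\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Alamichel, L., Bystrova, D., Arbel, J. and Kon Kam King, G. (2024). Bayesian mixture models (in)consistency for the number of clusters. \emph{Scand. J. Statist.} {\bf51}. arXiv:2210.14201.

Antoniak, C. E. (1974). Mixtures of Dirichlet processes with applications to Bayesian nonparametric problems. \emph{Ann. Statist.} {\bf2}, 1152--1174.

Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.

Ascolani, F., Lijoi, A., Rebaudo, G. and Zanella, G. (2023). Clustering consistency with Dirichlet process mixtures. \emph{Biometrika} {\bf110}, 551--558. Numbering follows arXiv:2205.12924.

Bochnak, J., Coste, M. and Roy, M.-F. (1998). \emph{Real Algebraic Geometry}. Springer.

Escobar, M. D. and West, M. (1995). Bayesian density estimation and inference using mixtures. \emph{J. Am. Statist. Assoc.} {\bf90}, 577--588.

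Ferguson, T. S. (1973). A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} {\bf1}, 209--230.

Ghosal, S. and van der Vaart, A. W. (2017). \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press.

Guha, A., Ho, N. and Nguyen, X. (2021). On posterior contraction of parameters and interpretability in Bayesian mixture modeling. \emph{Bernoulli} {\bf27}, 2159--2188.

Lo, A. Y. (1984). On a class of Bayesian nonparametric estimates: I. Density estimates. \emph{Ann. Statist.} {\bf12}, 351--357.

Miller, J. W. and Harrison, M. T. (2013). A simple example of Dirichlet process mixture inconsistency for the number of components. \emph{Adv. Neural Inf. Process. Syst.} {\bf26}, 199--206.

Miller, J. W. and Harrison, M. T. (2014). Inconsistency of Pitman--Yor process mixtures for the number of components. \emph{J. Mach. Learn. Res.} {\bf15}, 3333--3370.

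Nguyen, X. (2013). Convergence of latent mixing measures in finite and infinite mixture models. \emph{Ann. Statist.} {\bf41}, 370--400.

Ohn, I. and Lin, L. (2023). Optimal Bayesian estimation of Gaussian mixtures with growing number of components. \emph{Bernoulli} {\bf29}, 1195--1218.

Pitman, E. J. G. (1939). The estimation of the location and scale parameters of a continuous population of any given form. \emph{Biometrika} {\bf30}, 391--421.

Rousseau, J. and Mengersen, K. (2011). Asymptotic behaviour of the posterior distribution in overfitted mixture models. \emph{J. R. Statist. Soc. B} {\bf73}, 689--710.

Yang, C.-Y., Xia, E., Ho, N. and Jordan, M. I. (2019). Posterior distribution for the number of clusters in Dirichlet process mixture models. arXiv:1905.09959.
\par}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{Lem}{0}
\renewcommand{\thesection}{S.\arabic{section}}
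\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\theLem}{S.\arabic{Lem}}

\begin{center}{\Large\bf Supplementary material}\end{center}

We first prove the results of Section~\ref{sec:method}, with Lemma~\ref{lem:explicit} along the way, and then the remaining results of Section~\ref{sec:main}. Under either set of assumptions, $g$ is bounded and
\begin{equation}\label{L1}
\int|g(x-u)-g(x)|\dd x\le C|u| .
\end{equation}
Under $B1$--$B2$ we have $S_N=S$ for large $N$, so $h_N$ equals a fixed function $h$. Its zero set is $Z$, because $S$ is the closure of its interior and $U$ is closed. Hence, under $B1$--$B2$,
\begin{equation}\label{mono}
\Lambda_n/\log n=\int\min\{1,-\log h(\theta)/\log n\}\,Q_0(\mathrm d\theta)\ \downarrow\ Q_0(Z).
\end{equation}
If $t=1$, then $Z=\{\theta_1^*\}$ by compactness of $S$, and the limit is zero.

\section{Proof of Proposition \ref{prop:prior}}

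\begin{proof}
Put $v_n(\alpha)=\prod_{i=1}^{n-1}(1+\alpha/i)^{-1}$ and $\Phi_n=\int\alpha^{t-1}v_n(\alpha)\pi(\mathrm d\alpha)$, so that $\pi_n(\mathrm d\alpha)=\alpha^{t-1}v_n(\alpha)\pi(\mathrm d\alpha)/\Phi_n$. For each fixed $\delta>0$ and $k\in\{0,\dots,t\}$,
\begin{equation}\label{vn}
v_n(\alpha)\asymp n^{-\alpha}\quad(\alpha\le\delta),\qquad
\alpha^kv_n(\alpha)\le k!\prod_{i=k+1}^{n-1}(1+\delta/i)^{-1}\le Cn^{-\delta}\quad(\alpha\ge\delta).
\end{equation}
For $t<\tilde n\le n$, the bound $1+x\le e^x$ and Jensen's inequality give
\begin{equation}\label{jensen}
\frac{\Phi_n}{\Phi_{\tilde n}}=\int\prod_{i=\tilde n}^{n-1}(1+\alpha/i)^{-1}\pi_{\tilde n}(\mathrm d\alpha)\ge\exp\Big(-\varepsilon_{\tilde n}\sum_{i=\tilde n}^{n-1}\frac1i\Big).
\end{equation}

(1) The density of $\pi_{n+1}$ with respect to $\pi_n$ is decreasing, so $\varepsilon_{n+1}\le\varepsilon_n$. If $0\notin\supp\pi$, then $\varepsilon_n\ge\inf\supp\pi>0$. Let $0\in\supp\pi$. Since $v_n\ge1/n$ on $(0,1]$ and $\Phi_n\le C$, we have $\varepsilon_n\ge c/n$. For any $\delta>0$, \eqref{vn} gives $\Phi_n\ge cn^{-\delta/2}$, and then $\varepsilon_n\le\delta+Cn^{-\delta/2}$. So $\varepsilon_n\to0$.

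(2) If $\varepsilon_n\le1/(2\log n)$ eventually, then \eqref{jensen} for consecutive integers gives $\Phi_n\ge c(\log n)^{-1/2}$. For $t\ge2$, however, \eqref{vn} with $\delta=1$ gives $\alpha^{t-1}v_n(\alpha)\le C/\log n$ for all $\alpha$. This is a contradiction.

(3) For $k\in\{t-1,t\}$ we have $\int_0^1\alpha^kn^{-\alpha}\pi(\mathrm d\alpha)\asymp(\log n)^{-k-\beta}$. For the upper bound, split the range into intervals of length $1/\log n$. For the lower bound, use the interval $(\delta/\log n,1/\log n]$, which has mass at least $c(\log n)^{-\beta}$ if $\delta$ is small. The claim now follows from \eqref{vn}.
\end{proof}

\section{Preliminary lemmas}

Call a sequence of events \emph{negligible} if its posterior probability is $O_P(1/n)$. The second part of the next lemma is a standard use of an evidence lower bound; see Ghosal and van der Vaart (2017, Chapter 8). Write $f^n(x)=\prod_if(x_i)$.

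\begin{Lem}\label{lem:evidence}
We have $(n-1)!\,n^{-dt-(t-1)/2}f^n(X_{1:n})/M_t=O_P(1)$. Moreover, there is $D\ge1$ such that any events $F_n$ with $\pr(F_n)\le n^{-D}$ are negligible. These events may involve $\alpha$, $\theta_{1:n}$ and $X_{1:n}$.
\end{Lem}

\begin{proof}
Fix $\delta>0$. Draw labels $z_i$ independently with probabilities $p_j$. Draw $\hat\theta_j$ uniformly from the ball of radius $\delta/n$ about $\theta_j^*$, and draw $x_i$ from $g(\cdot-\hat\theta_{z_i})$. Let $\tilde f$ be the sub-probability density of $x_{1:n}$ on the event that all labels occur. By \eqref{L1}, $\|\tilde f-f^n\|_1\le C\delta+o(1)$. So, under \eqref{truth}, $\tilde f\ge f^n/2$ with probability at least $1-2C\delta-o(1)$.

Multinomial probabilities are at most $Cn^{-(t-1)/2}$. Therefore the label counts satisfy
\[
\prod_j(n_j-1)!\ge n^{-t}\prod_jn_j!\ge c\,(n-1)!\,n^{-(t-1)/2}\prod_jp_j^{n_j}.
\]
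Each partition arises from $t!$ labellings, so $B0$ gives $M_t\ge c\,(n-1)!\,n^{-(t-1)/2}(\delta/n)^{dt}\tilde f(X_{1:n})$. This proves the first claim.

Next, $\pr(X_{1:n})\ge\Phi_nM_t/(n-1)!$, and $\Phi_n\ge n^{-C}$ by \eqref{vn}. Thus $f^n(X_{1:n})/\pr(X_{1:n})=O_P(n^{D-1})$ for some $D$. The second claim follows from Markov's inequality, since
\[
E_P\{\pr(F_n\mid X_{1:n})\,\pr(X_{1:n})/f^n(X_{1:n})\}\le\pr(F_n).\qedhere
\]
\end{proof}

From now on $\eta=n^{-1/10}$. For a constant $C_0$, let
\[
\hat n_j=\#\{i:|\theta_i-\theta_j^*|\le\eta\},\qquad\cL_n=\Big\{\sum_{j=1}^t|\hat n_j-np_j|\le C_0n\eta\Big\}.
\]
On $\cL_n$, at most $C_0n\eta$ of the $\theta_i$ are farther than $\eta$ from every true location. If also $K_n=s$, then for each $j$ there is a cluster of size at least $np_j/(2s)$ with parameter within $\eta$ of $\theta_j^*$. We call such a cluster \emph{leading}. In particular, $K_n\ge t$ on $\cL_n$.

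\begin{Lem}\label{lem:local}
For suitable constants $C_0$ and $\bar\alpha$, the events $\cL_n^c$, $\{\alpha>\bar\alpha\}$ and $\{K_n>(\log n)^2\}$ are negligible.
\end{Lem}

\begin{proof}
Choose $\xi_0>0$ such that the characteristic function $\hat g$ has modulus at least $1/2$ on $\{|\xi|\le\xi_0\}$. Let $\omega(u)$ be the average of $1-\cos(\xi\cdot u)$ over $\{|\xi|\le\xi_0/t\}$, so that $\omega(u)\asymp\min(1,|u|^2)$. Define
\[
T_0(\theta)=\prod_{l=1}^t\omega(\theta-\theta_l^*),\qquad
T_j(\theta)=\prod_{l\ne j}\frac{\omega(\theta-\theta_l^*)}{\omega(\theta_j^*-\theta_l^*)}\quad(j=1,\dots,t).
\]
Each $T_j$ is bounded and Lipschitz. It has the form $\int e^{\mathrm i\xi\cdot\theta}\mu(\mathrm d\xi)$ for a finite complex measure $\mu$ on $\{|\xi|\le\xi_0\}$. The real part $\psi_j$ of $\int e^{\mathrm i\xi\cdot x}\hat g(\xi)^{-1}\mu(\mathrm d\xi)$ is bounded and satisfies, with $p_0=0$,
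\begin{equation}\label{psi}
\int\psi_j(x)g(x-\theta)\dd x=T_j(\theta),\qquad E_P\,\psi_j(X_1)=p_j .
\end{equation}

By Hoeffding's inequality given $\theta_{1:n}$ and Lemma~\ref{lem:evidence}, the event that $|\sum_i\{\psi_j(X_i)-T_j(\theta_i)\}|>n^{2/3}$ for some $j$ is negligible. Under \eqref{truth}, $|\sum_i\psi_j(X_i)-np_j|\le n^{2/3}$ with probability tending to one. So, outside a negligible event, $|\sum_iT_j(\theta_i)-np_j|\le2n^{2/3}$ for all $j$. The case $j=0$ shows that at most $Cn^{2/3}\eta^{-2}=o(n\eta)$ of the $\theta_i$ are farther than $\eta$ from every true location. The other cases then give $|\hat n_j-np_j|\le Cn\eta$. Hence $\cL_n^c$ is negligible.

Take a set $O$ with $Q_0(O)=1/2$ that contains a neighbourhood of every $\theta_j^*$. Given $\alpha$, the variable $Y=\tilde P(O^c)$ is Beta$(\alpha/2,\alpha/2)$. If $\alpha\ge4k$, then $E(Y^{-k}\mid\alpha)=\prod_{i=1}^k(\alpha-i)/(\alpha/2-i)\le4^k$. For such $\alpha$, the inequalities of Hoeffding and Markov give
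\[
\pr(\cL_n\mid\alpha)\le\pr(Y\le2C_0\eta\mid\alpha)+e^{-2nC_0^2\eta^2}\le(8C_0\eta)^k+e^{-2nC_0^2\eta^2}.
\]
With an integer $k>10D$ and $\bar\alpha=4k$, the event $\cL_n\cap\{\alpha>\bar\alpha\}$ is negligible.

Finally, for $\alpha\le\bar\alpha$ we have $E(2^{K_n}\mid\alpha)=\prod_{i=0}^{n-1}\{1+\alpha/(\alpha+i)\}\le2(en)^{\bar\alpha}$. So $\pr\{\alpha\le\bar\alpha,K_n>(\log n)^2\}\le n^{-D}$.
\end{proof}

\section{Proof of Proposition \ref{prop:lower}}

\begin{proof}
Put $N=n'$, and partition $U_N$ into sets $H_j\subseteq\theta_j^*+S_N$. Consider a configuration in $\cL_n$ with $t$ clusters. Label them $B_1,\dots,B_t$ so that $|\hat\theta_j-\theta_j^*|\le\eta$; then $|B_j|\ge np_j/2$. Call $i\in B_j$ \emph{eligible} if $X_i\in H_j$ and $g(X_i-\hat\theta_j)\ge1/(2N)$. Set
\[
y_i(\theta)=\frac{g(X_i-\theta)}{|B_j|\,g(X_i-\hat\theta_j)}
\]
for eligible $i\in B_j$, and $y_i(\theta)=0$ otherwise. Then $0\le y_i(\theta)\le CN/n$.

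Move a set $A$ of $r\le N$ eligible indices to a new cluster with parameter $\theta$. This multiplies the integrand of $M_t$ by at least $(r-1)!\prod_{i\in A}y_i(\theta)$. The original configuration can be recovered once the new cluster is identified, because $i\in A$ came from $B_j$ exactly when $X_i\in H_j$. So each configuration with $t+1$ clusters arises at most $t+1$ times. Also,
\[
r!\sum_{|A|=r}\prod_{i\in A}y_i\ge\Big(\sum_iy_i-r\max_iy_i\Big)_+^r .
\]
Hence $(t+1)M_{t+1}$ is at least $M_t(\cL_n)$ with its integrand multiplied by
\begin{equation}\label{gain}
\int\sum_{r=1}^N\frac1r\Big\{\sum_iy_i(\theta)-CN^2/n\Big\}_+^r\,Q_0(\mathrm d\theta).
\end{equation}

We bound \eqref{gain} from below outside a negligible event. By \eqref{L1}, the part of $H_j$ on which $g(\cdot-\hat\theta_j)<1/(2N)$ has volume at most $CN\eta=o(1/N)$. Under the model and given the configuration, the $y_i(\theta)$ are therefore independent with total mean at least $1-h_N(\theta)-o(1/N)$. By Hoeffding's inequality, for each $\theta$ the bound
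\begin{equation}\label{ysum}
\sum_iy_i(\theta)\ge1-h_N(\theta)-1/(2N)
\end{equation}
fails with probability at most $\exp(-cn/N^4)$. Let $F_n\subseteq\cL_n\cap\{K_n=t\}$ be the event that \eqref{ysum} fails on a set of $Q_0$-measure greater than $1/n$. Then $\pr(F_n)\le n\exp(-cn/N^4)$, so $F_n$ is negligible.

Where \eqref{ysum} holds, put $z=\{1-h_N(\theta)-1/N\}_+$. The integrand in \eqref{gain} is at least
\[
\sum_{r=1}^N\frac{z^r}r\ge(1-z^N)\sum_{r\ge1}\frac{z^r}r\ge(1-e^{-1})\log^+\frac1{h_N(\theta)+1/N}\ge(1-e^{-1})\Big\{\frac{\ell_N(\theta)}2-\frac4N\Big\}.
\]
For the last step, treat $h_N\le1/4$ and $h_N>1/4$ separately. Since $\ell_N\le\log N$ and $\Lambda_N\ge c$, the quantity \eqref{gain} is at least $c\Lambda_N$ outside $F_n$. By \eqref{post} and Lemma~\ref{lem:local},
\[
\pr(K_n=t+1\mid X_{1:n})\ge c\,\varepsilon_n\Lambda_N\{\pr(K_n=t\mid X_{1:n})-O_P(1/n)\}.
\]
The proposition follows on distinguishing whether or not $\pr(K_n=t\mid X_{1:n})\ge1/2$.
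\end{proof}

\section{Proof of Lemma \ref{lem:explicit}}\label{sec:explicit}

\begin{proof}
We prove more generally that \eqref{explicit} holds with $\int\ell_Nq$ on the left, for any fixed bounded integrable $q\ge q_0$.

Choose $N_0\ge1$ with $g\ge1/N_0$ on $[a',b']$. For $N\ge N_0$, the set $S_N$ is an interval with end points $a_N\le a'$ and $b_N\ge b'$. Splitting at $|x|=N^{1/2}$ and using $C2$ gives
\begin{equation}\label{tailmass}
\int_{S_N^c}g\le CN^{-c}.
\end{equation}
Let $g^+$ equal $1/N_0$ on $(-\infty,b']$ and $\min(g,1/N_0)$ on $(b',\infty)$, and define $g^-$ symmetrically. Then $g^+$ is nonincreasing, $g^-$ is nondecreasing, and $\min(g^+,g^-)\le g\le C\min(g^+,g^-)$. For $v>0$ put
\[
\phi^+(v)=-\log g^+(b_N-v),\qquad\phi^-(v)=-\log g^-(a_N+v).
\]
These functions are nonincreasing, with values in $[0,\log N]$. By Fubini's theorem,
\[
\int_0^1\phi^+(v)\dd v=\log N_0+\int_{N_0}^N\min(1,b_N-b_r)\frac{\mathrm dr}r,
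\]
and similarly for $\phi^-$. So the sum of the first two terms in \eqref{explicit} has the order of $1+\int_0^1(\phi^++\phi^-)$.

\emph{Lower bound.} For $0<v\le1$,
\[
h_N(\theta_1^*+v)\le\int_{S_N^c}g+\int_{b_N-v}^{b_N}g\le CN^{-c}+Ce^{-\phi^+(v)}.
\]
Thus $\ell_N(\theta_1^*+v)\ge c\phi^+(v)-C$, and likewise $\ell_N(\theta_1^*-v)\ge c\phi^-(v)-C$. If $\theta$ lies between two true locations at distance $\Delta$, then $h_N(\theta)\le CN^{-c}+C(\Delta-w_N)_+$. For such $\theta$, $\ell_N(\theta)+C$ is at least $c$ times the last term in \eqref{explicit}. Integrate these bounds over the neighbourhoods in $B0$, using $\int_0^\delta\phi^\pm\ge\delta\int_0^1\phi^\pm$ for $\delta\le1$. The additive constants are absorbed because $\int\ell_Nq\ge c$.

\emph{Upper bound.} If $\Delta-w_N\le1/N$, it suffices that $\ell_N\le\log N$. Otherwise put $\gamma=\min(1,\Delta-w_N)$ and $c_0=\min\{1,(b'-a')/4\}$. Let $v_+$ and $v_-$ be the distances from $\theta$ to the nearest true location on its left and on its right, respectively, with the value $\infty$ if there is none. Put $\bar v_\pm=\min(v_\pm/2,c_0)$.

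Then $h_N(\theta)$ is at least the integral of $g$ over $(b_N-v_+,a_N+v_-)$. This interval meets $(a_N+\bar v_-,b_N-\bar v_+)$ in an interval of length at least $\min(\gamma,\bar v_+,\bar v_-)$. On the intersection, $-\log g\le\phi^+(\bar v_+)+\phi^-(\bar v_-)$. Therefore
\[
\ell_N(\theta)\le-\log(\gamma\bar v_+\bar v_-)+\phi^+(\bar v_+)+\phi^-(\bar v_-).
\]
Since $q$ is bounded and integrable and $\phi^\pm$ are monotone, integration gives $\int\ell_Nq\le C\{1-\log\gamma+\int_0^1(\phi^++\phi^-)\}$.
\end{proof}

\section{Proof of Proposition \ref{prop:upper}}

The main step is the following bound, which we prove separately for the two classes of kernels.

\begin{Lem}\label{lem:ratio}
Suppose that $t=1$ or $\Lambda_n=o(\log n)$. There are events $F_n\subseteq\cL_n$, determined by $(\theta_{1:n},X_{1:n})$ and with negligible complements, and numbers
\[
0\le W_n\le\min(C\Lambda_{n^C},\,0.95\log n)
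\]
with the following property. For each $\epsilon>0$ there are a constant $C_\epsilon$ and events $\Omega_n$, of probability at least $1-\epsilon$ under \eqref{truth} for large $n$, such that
\begin{equation}\label{ratio}
E_P\Big\{\one_{\Omega_n}\frac{M_{t+k}(F_n)}{M_t}\Big\}\le C_\epsilon\,(t+k)^C\,\frac{W_n^k}{k!}\qquad(k\ge1).
\end{equation}
\end{Lem}

\subsection{Proof of Lemma \ref{lem:ratio} under $B1$--$B2$}

Take $F_n=\cL_n\cap\{K_n\le(\log n)^2\}$. We may assume that $s=t+k\le(\log n)^2$.

\medskip\noindent\emph{Step 1: functions that detect an edge.}
The support function of $S$ is convex, hence differentiable almost everywhere. So some linear functional has a unique maximizer on $S$ and takes distinct values at the $\theta_j^*$. Write $S$ near this maximizer as the region below a Lipschitz graph. By uniqueness, the functional increases strictly in the vertical direction, so it can serve as the last coordinate.

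The problem is invariant under affine changes of coordinates. We may therefore suppose from the start that, with $x=(x',x_d)$:
\begin{itemize}
\item the origin is the unique point of $S$ with largest last coordinate;
\item near the origin $S=\{x_d\le\varphi(x')\}$, where $\varphi$ is Lipschitz and has a strict maximum $\varphi(0)=0$;
\item the last coordinates of $\theta_1^*,\dots,\theta_t^*$ are strictly decreasing.
\end{itemize}
For $d=1$, the variable $x'$ is absent and $\varphi=0$. Fix a small $\rho>0$. For $0<\delta\le\eta$ define
\[
\chi_\delta(x)=\one(|x'|\le\rho)\,\{\one_{(-\delta,0)}-\one_{(0,\delta)}\}\{x_d-\varphi(x')\},\qquad J_\delta(u)=\int\chi_\delta(x)g(x-u)\dd x .
\]
We claim that
\begin{align}
&|J_\delta(u)|\le C\delta,\qquad|J_\delta(u)-J_\delta(v)|\le C\min(\delta,|u-v|)&&(u,v\in\R^d),\label{J1}\\
&J_\delta(\theta_l^*-\theta_j^*+u)=0&&(l>j,\ |u|\le\eta),\label{J2}\\
&J_\delta(0)-J_\delta(u)\ge c\min(\delta,|u|)-C\delta\eta&&(|u|\le\eta).\label{J3}
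\end{align}
The bounds \eqref{J1} follow from $\|\chi_\delta\|_1\le C\delta$ and \eqref{L1}. In \eqref{J2}, the shifted kernel lies strictly below the support of $\chi_\delta$ if $\rho$ is small.

For \eqref{J3}, let $\zeta_u(x')=u_d+\varphi(x'-u')-\varphi(x')$. On the support of $\chi_\delta$,
\[
g(x-u)=[g\{x',\varphi(x')\}+O(\eta)]\;\one\{x_d-\varphi(x')\le\zeta_u(x')\}.
\]
Integrating over $x_d$ gives
\[
J_\delta(0)-J_\delta(u)=\int_{|x'|\le\rho}g\{x',\varphi(x')\}\min\{\delta,|\zeta_u(x')|\}\dd x'+O(\delta\eta).
\]
As $|\zeta_u|\le C|u|$, it remains to show that $\int_{|x'|\le\rho}|\zeta_u|\ge c|u|$. By continuity of translation in $L^1$, applied to $\nabla\varphi$, this integral equals $\int_{|x'|\le\rho}|u_d-u'\cdot\nabla\varphi|+o(|u|)$. The main term is a seminorm of $u$. If it vanishes, then $\varphi$ is affine along $u'$ near its strict maximum, which forces $u'=0$ and then $u_d=0$. So it is a norm, and \eqref{J3} follows.

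\medskip\noindent\emph{Step 2: three tests.}
For a constant $\lambda$, and with $\psi_j$ as in \eqref{psi}, define
\begin{align*}
\Omega^1&=\{X_i\in U\text{ for all }i\},\\
\Omega^2&=\Big\{\Big|\sum_i\psi_j(X_i)-np_j\Big|\le\lambda n^{1/2}\text{ for }j=1,\dots,t\Big\},\\
\Omega^3&=\Big\{\Big|\sum_i\chi_\delta(X_i-\theta_j^*)-nE_P\,\chi_\delta(X_1-\theta_j^*)\Big|\le\lambda(n\delta)^{2/3}\text{ for all }j,\delta\Big\}.
\end{align*}
Here $\delta$ runs through those of $1/n,2/n,4/n,\dots$ that are at most $\eta$. The sums in $\Omega^3$ have variance at most $Cn\delta$, both under \eqref{truth} and under the model given $\theta_{1:n}$. By Chebyshev's inequality, $\Omega=\Omega^1\cap\Omega^2\cap\Omega^3$ has probability at least $1-C/\lambda^2$ under \eqref{truth}. Choose $\lambda$ so that this exceeds $1-\epsilon/2$. Multiplicative constants may now depend on $\epsilon$.

Fix a configuration in $\cL_n$ with $s$ clusters, and a leading cluster for each $j$. Let these have sizes $\nu_j$ and parameters $\theta_j^*+u_j$. Let the other clusters have sizes $r_1,\dots,r_k$ and parameters $\vartheta_1,\dots,\vartheta_k$. We bound the probability of each test under the model, given the configuration. First,
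\begin{equation}\label{test1}
\pr(\Omega^1\mid\theta_{1:n})\le\prod_{l=1}^k\{1-h(\vartheta_l)\}^{r_l}.
\end{equation}

By \eqref{psi}, the vector of sums in $\Omega^2$ has mean $T\nu+v$. Here $T$ is the matrix with entries $T_j(\theta_l^*+u_l)$, which is the identity up to $O(\eta)$, and $v$ does not depend on $\nu$. With $\nu^0=T^{-1}(np-v)$, Hoeffding's inequality gives
\begin{equation}\label{test2}
\pr(\Omega^2\mid\theta_{1:n})\le C\exp(-c|\nu-\nu^0|^2/n).
\end{equation}

For the third test, put
\begin{align*}
\mu_j&=\frac1n\sum_{i:\,|\theta_i-\theta_j^*|\le\eta}\min(1,|\theta_i-\theta_j^*|/\delta),\\
\Gamma_j&=\frac1{n\delta}\Big\{n\sum_lp_lJ_\delta(\theta_l^*-\theta_j^*)-\sum_iJ_\delta(\theta_i-\theta_j^*)\Big\}.
\end{align*}
Thus $n\delta\Gamma_j$ is the difference between the true mean and the model mean of the sum in $\Omega^3$. On $\cL_n$, replacing $np_l$ by $\hat n_l$ changes $\Gamma_j$ by $O(\eta)$. The $\theta_i$ far from all true locations also contribute $O(\eta)$. So \eqref{J1}--\eqref{J3} give
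\[
\Gamma_j\ge c\mu_j-C\sum_{l<j}\mu_l-C\eta .
\]
By induction on $j$, $\max_j\mu_j\le C(\max_j|\Gamma_j|+\eta)$.

Let $u^*=\max_j|u_j|$, and suppose that $nu^*\ge C_1s^3$ for a large constant $C_1$. Take $\delta\in(u^*/2,u^*]$ in the grid. Some $\mu_j$ is then at least $p_j/(2s)$. Since $s\eta\to0$, some $|\Gamma_j|$ is at least $c/s$. If $C_1$ is large, $\lambda(n\delta)^{2/3}\le cn\delta/(2s)$, so $\Omega^3$ requires a deviation of at least $cn\delta/(2s)$ from the model mean. By Bernstein's inequality, this has probability at most $2\exp(-c'n\delta/s^2)$. Including the trivial case $nu^*<C_1s^3$, we obtain
\begin{equation}\label{test3}
\pr(\Omega^3\mid\theta_{1:n})\le C\exp(-cnu^*/s^3).
\end{equation}

\medskip\noindent\emph{Step 3: summation.}
There are $n!/(\prod_j\nu_j!\prod_lr_l!)$ ordered partitions with the given sizes, and each configuration is listed at least $k!$ times. Hence
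\[
E_P\Big\{\one_\Omega\frac{M_s(F_n)}{f^n(X_{1:n})}\Big\}\le\frac{n!}{k!}\sum_{r}\sum_{\nu}\frac1{\prod_lr_l\prod_j\nu_j}\int\one_{\cL_n}\,\pr(\Omega\mid\theta_{1:n})\dd Q_0^s,
\]
where $\nu_j\ge np_j/(2s)$, $\sum_j\nu_j=n-\sum_lr_l$ and $|u_j|\le\eta$.

Bound $\pr(\Omega\mid\theta_{1:n})$ by the geometric mean of \eqref{test1}--\eqref{test3}, and use $1/\prod_j\nu_j\le C(s/n)^t$. The sum over $\nu$ has $t-1$ free coordinates and contributes at most $Cn^{(t-1)/2}$. The integral over $u_1,\dots,u_t$ contributes at most $C(s^3/n)^{dt}$. The remaining sums and integrals contribute at most $W_n^k$, where
\[
W_n=\int\sum_{r=1}^n\frac{\{1-h(\vartheta)\}^{r/3}}r\,Q_0(\mathrm d\vartheta)\le\int\min\Big\{1+\log n,\log\frac3{h(\vartheta)}\Big\}Q_0(\mathrm d\vartheta)\le\Lambda_n+\log3 .
\]
The expectation is therefore at most $C_\epsilon(n-1)!\,n^{-dt-(t-1)/2}s^{t+3dt}W_n^k/k!$.

Let $\Omega_n$ be the intersection of $\Omega$ with an event of probability at least $1-\epsilon/2$ on which the ratio in Lemma~\ref{lem:evidence} is bounded. This gives \eqref{ratio}. Finally, $\Lambda_n=o(\log n)$ also when $t=1$, by \eqref{mono}, so $W_n\le0.95\log n$.\qed

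\subsection{Proof of Lemma \ref{lem:ratio} under $C1$--$C3$}

Order the true locations increasingly. By \eqref{tailmass}, we can choose $N=n^C\ge n$ with $n\int_{S_N^c}g\le n^{-D}$. Then
\[
F_n=\cL_n\cap\{X_i-\theta_i\in S_N\text{ for all }i\}
\]
has negligible complement. Let $I_j=\theta_j^*+S_N$ and $\gamma=\Delta-w_N$. If $t\ge2$, then $\Lambda_N=o(\log n)$, and Lemma~\ref{lem:explicit} gives $\gamma/\eta\to\infty$. In that case $g$ has bounded support. A superscript $+$ on a set denotes its closed $\eta$-neighbourhood.

\medskip\noindent\emph{Step 1: the denominator.}
Let $z_i$ be the true component of $X_i$, let $G_j=\{i:z_i=j\}$, and put $n_j=|G_j|$. We work conditionally on labels with $n_j\ge np_j/2$ for all $j$, an event whose probability tends to one. For a sample $x$ define
\[
m(x)=\int\prod_ig(x_i-\theta)\,q_0(\theta)\dd\theta,\quad
\bar m(x)=\int\prod_ig(x_i-\theta)\dd\theta,\quad
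\varpi(\theta\mid x)=\frac{\prod_ig(x_i-\theta)}{\bar m(x)},
\]
with $\varpi=0$ if $\bar m=0$. The function $\bar m$ is finite and translation invariant. Also $\bar m(X_{G_j})>0$ almost surely, because $\{g>0\}$ is an interval.

Let $\hat\mu(x)$ be the sample median minus the median of $g$, which is unique. For $\delta>0$, the substitution $y=x-\theta$ gives
\begin{align*}
E_P\int_{|\theta-\hat\mu(X_{G_j})|>\delta}\varpi(\theta\mid X_{G_j})\dd\theta
&=\int_{|\hat\mu(y)|>\delta}\prod_ig(y_i)\int\varpi(\theta_j^*-\theta\mid y)\dd\theta\dd y\\
&\le\int_{|\hat\mu(y)|>\delta}\prod_ig(y_i)\dd y\ \to\ 0 .
\end{align*}
Since $\hat\mu(X_{G_j})\to\theta_j^*$ in probability, $\varpi(\cdot\mid X_{G_j})$ concentrates at $\theta_j^*$. By $B0$, for small $c$ the event
\[
\Omega_n=\{n_j\ge np_j/2\text{ and }m(X_{G_j})\ge c\,\bar m(X_{G_j})>0\text{ for all }j;\ X_i\in I_{z_i}\text{ for all }i\}
\]
has probability tending to one. On it, $M_t\ge c\prod_j(n_j-1)!\,\bar m(X_{G_j})$.

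\medskip\noindent\emph{Step 2: a single partition.}
Consider a configuration in $F_n$ with leading clusters $B_1,\dots,B_t$ and other clusters $A_1,\dots,A_k$. The observations in $B_j$ lie in $I_j^+$. On $\Omega_n$ this forces $B_j\subseteq G_j$, so $B_j=G_j\setminus\bigcup_lA_l$. The clusters $A_l$ may meet several groups. Put $r_l=|A_l|$ and $r_{lj}=|A_l\cap G_j|$. The parameter of $A_l$ lies in $\Theta_{r_l}$, where $\Theta_r=\R$ for $r\le C_0n\eta$ and $\Theta_r=\{\theta_1^*,\dots,\theta_t^*\}^+$ otherwise.

Write the leading parameters as $\theta_j^*+u_j$. Apart from factorials, this partition contributes at most $C\,\Xi$ to the conditional expectation of $\one_{\Omega_n}M_{t+k}(F_n)/M_t$, where
\begin{multline*}
\Xi=\int_{[-\eta,\eta]^t}\int_{\prod_iI_{z_i}}\prod_{j=1}^t\Big\{\varpi(\theta_j^*\mid x_{G_j})\prod_{i\in B_j}g(x_i-\theta_j^*-u_j)\Big\}\\
\times\prod_{l=1}^k\Big\{\int_{\Theta_{r_l}}\prod_{i\in A_l}g(x_i-\theta)\,q_0(\theta)\dd\theta\Big\}\dd x\dd u .
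\end{multline*}
The factors $\varpi$ are the true density of the data divided by $\prod_j\bar m(x_{G_j})$. Substitute $x_i=y_i+u_{z_i}$. The $j$th factor in the first product becomes $\varpi(\theta_j^*-u_j\mid y_{G_j})\prod_{i\in B_j}g(y_i-\theta_j^*)$.

We bound the second product by a function that does not involve $u$. Let $V_j$ be the set of points whose nearest true location is $\theta_j^*$, and define
\[
\bar q(\vartheta)=\sup_{|v|\le\eta}q_0(\vartheta+v),\qquad\bar g(x)=\sup_{|v|\le2\eta}g(x+v).
\]
Put $g_{jj}=g$, and $g_{jj'}=\bar g$ for $j'\ne j$. Substituting $\theta=\vartheta+u_j$ on $V_j$ bounds the $l$th factor by
\[
\sum_{j=1}^t\int_{V_j^+\cap\Theta_{r_l}^+}\bar q(\vartheta)\prod_{i\in A_l}g_{jz_i}(y_i-\vartheta)\,\one(y_i\in I_{z_i}^+)\dd\vartheta .
\]
Extend the $y$-integral to $\R^n$. Now $u$ appears only in the factors $\varpi(\theta_j^*-u_j\mid y_{G_j})$, and each has integral at most one in $u_j$. Integrating first over $u$ and then over $y$ yields
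\begin{equation}\label{Xi}
\Xi\le\prod_{l=1}^k\sum_{j=1}^t\int_{V_j^+\cap\Theta_{r_l}^+}\bar q(\vartheta)\prod_{j'=1}^t\sigma_{jj'}(\vartheta)^{r_{lj'}}\dd\vartheta,\qquad
\sigma_{jj'}(\vartheta)=\int_{I_{j'}^+}g_{jj'}(y-\vartheta)\dd y .
\end{equation}

\medskip\noindent\emph{Step 3: summation.}
Let $\nu_j=|B_j|$. The number of tuples $(A_1,\dots,A_k)$ with given counts $r_{lj}$, multiplied by the omitted factorials, is
\[
\prod_j\frac{n_j!}{\nu_j!\prod_lr_{lj}!}\,\frac{(\nu_j-1)!}{(n_j-1)!}\;\prod_l(r_l-1)!=\prod_j\frac{n_j}{\nu_j}\;\prod_l\frac1{r_l}\binom{r_l}{r_{l1},\dots,r_{lt}}.
\]
Here $n_j/\nu_j\le2(t+k)/p_j$, and each configuration is listed at least $k!$ times. Summing \eqref{Xi} with the multinomial theorem proves \eqref{ratio}, with
\[
W_n=\sum_{j=1}^t\sum_{r=1}^n\frac1r\int_{V_j^+\cap\Theta_r^+}\sigma_j(\vartheta)^r\,\bar q(\vartheta)\dd\vartheta,\qquad\sigma_j=\sum_{j'}\sigma_{jj'} .
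\]

\medskip\noindent\emph{Step 4: the size of $W_n$.}
Since $g$ has bounded variation, $\int(\bar g-g)\le C\eta$. We claim that
\begin{equation}\label{sigma}
\sigma_j(\vartheta)\le\min\{1,\ 1-h_N(\vartheta)+C_2\eta\}\qquad(\vartheta\in V_j^+)
\end{equation}
for a constant $C_2\ge1$. The second bound holds because the $I_j^+$ are disjoint and $g$ is bounded.

The first bound is trivial if $t=1$. Let $j<t$ and $x=\inf I_{j+1}^+-\vartheta$. We show that
\begin{equation}\label{env}
\int_x^\infty\bar g\le\int_{x-\gamma+2\eta}^\infty g .
\end{equation}
This bounds $\sum_{j'>j}\sigma_{jj'}(\vartheta)$ by the mass of $g(\cdot-\vartheta)$ to the right of $I_j^+$. Together with its mirror image, it gives $\sigma_j\le1$.

If $x>b'+2\eta$, then $\bar g(y)=g(y-2\eta)$ for $y\ge x$, and \eqref{env} follows from $\gamma\ge4\eta$. Let $x\le b'+2\eta$. Put $c_0=(b'-a')/4$ and $a=\inf\{g>0\}$. Since $\vartheta\in V_j^+$, we have $x\ge a_N+\Delta/2-2\eta\ge a+2c_0-2\eta$. So the interval $[x-\min(\gamma,c_0)+2\eta,\,x-2\eta]$ lies in $[a+c_0,b']$, where $g$ is bounded away from zero. Its mass is at least $c\{\min(\gamma,c_0)-4\eta\}$. This exceeds $\int(\bar g-g)$, because $\gamma/\eta\to\infty$. Thus \eqref{env} and \eqref{sigma} hold.

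If $h_N(\vartheta)\ge2C_2\eta$, then $\sum_r\sigma_j^r/r\le\log\{2/h_N(\vartheta)\}=\ell_N(\vartheta)+\log2$. Otherwise $\ell_N(\vartheta)\ge c\log n$, while $\sum_{r\le n}\sigma_j^r/r\le1+\log n$. In both cases the sum is at most $C\{1+\ell_N(\vartheta)\}$.

On the set where some $\sigma_j$ is positive, $\bar q$ is dominated by a fixed bounded integrable $q\ge q_0$. This follows from $C3$ if $g$ has unbounded support; otherwise that set lies in a fixed compact interval. The form of Lemma~\ref{lem:explicit} proved in Section~\ref{sec:explicit} now gives $W_n\le C\Lambda_N$.

If $g$ has bounded support, then $\Lambda_N=o(\log n)$. This holds by hypothesis if $t\ge2$, and by \eqref{explicit} and the convergence of $w_r$ if $t=1$. If $g$ has unbounded support, then $t=1$, and the definition of $\Theta_r$ together with $C3$ gives
\[
W_n\le\{1+\log(C_0n\eta)\}\int\bar q+C\eta\log n=\{0.9+o(1)\}\log n .
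\]
In either case $W_n\le0.95\log n$.\qed

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By \eqref{post}, Lemma~\ref{lem:local} and the inequality $\pr(K_n=t\mid X_{1:n})\le1$,
\[
\pr(K_n\ne t\mid X_{1:n})\le O_P(1/n)+\int_0^{\bar\alpha}\sum_{k\ge1}\alpha^k\frac{M_{t+k}(F_n)}{M_t}\,\pi_n(\mathrm d\alpha).
\]
The first term is $O_P(\varepsilon_n)$ by Proposition~\ref{prop:prior}(1). Since $(t+k)^C\le C'1.01^k$, Lemma~\ref{lem:ratio} and Markov's inequality show that the second term is $O_P(R_n)$, where
\[
R_n=W_n\int_0^{\bar\alpha}\alpha\,e^{1.01\alpha W_n}\,\pi_n(\mathrm d\alpha).
\]
If $\Lambda_n$ is bounded, then so is $W_n$, and $R_n\le C\varepsilon_n$.

In general let $\tilde n=\lceil ne^{-1.01W_n}\rceil$, so that $n'\le\tilde n\le n$. By \eqref{vn}, $e^{1.01\alpha W_n}v_n(\alpha)\le Cv_{\tilde n}(\alpha)$ for $\alpha\le\bar\alpha$. With $x_n=\Lambda_{n^C}\varepsilon_{n'}$, inequality \eqref{jensen} and the monotonicity of $\varepsilon_n$ give
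\[
R_n\le CW_n\varepsilon_{\tilde n}\frac{\Phi_{\tilde n}}{\Phi_n}\le CW_n\varepsilon_{\tilde n}\exp\{(1+1.01W_n)\varepsilon_{\tilde n}\}\le Cx_ne^{Cx_n}.
\]
This proves the claim for those $n$ with $x_n\le1$, and for the others it is trivial.
\end{proof}

\section{Proofs of Theorems \ref{th:bounded} and \ref{th:line}}

\begin{proof}[Proof of the criterion $\Lambda_n\varepsilon_n\to0$]
Suppose first that $\Lambda_n/\log n$ is within constant factors of a monotone sequence. By \eqref{mono}, this is always so in Theorem~\ref{th:bounded}. As $\Lambda_n\le\log n$, the monotone sequence may be taken nonincreasing. Since $\Lambda_n$ is nondecreasing, it follows that $\Lambda_{n'}\asymp\Lambda_n\asymp\Lambda_{n^C}$.

If consistency holds, Proposition~\ref{prop:lower} gives $\Lambda_n\varepsilon_n\to0$. Conversely, let $\Lambda_n\varepsilon_n\to0$. If $t\ge2$, Proposition~\ref{prop:prior}(2) gives $\liminf\Lambda_n/\log n=0$, and hence $\Lambda_n=o(\log n)$. So Proposition~\ref{prop:upper} applies for every $t$. Its bound has the order of $\Lambda_{n'}\varepsilon_{n'}$, which tends to zero.

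Suppose instead that $A$ holds, so that $\varepsilon_n\asymp\varepsilon_{n'}\asymp1/\log n$. By Proposition~\ref{prop:lower}, consistency implies $\Lambda_{n'}=o(\log n)$, that is, $\Lambda_n=o(\log n)$. The converse follows from Proposition~\ref{prop:upper}. This proves Theorem~\ref{th:line} and the first part of Theorem~\ref{th:bounded}.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{th:bounded}]
If $0\notin\supp\pi$, then $\Lambda_n\varepsilon_n\ge c$. If $Q_0(Z)>0$, then $t\ge2$, and $\Lambda_n\asymp\log n$ by \eqref{mono}. Proposition~\ref{prop:prior}(2) then gives $\limsup\Lambda_n\varepsilon_n>0$. So \eqref{geom} is necessary.

It remains to show that $\Lambda_n$ is bounded when $S$ is semialgebraic and $Q_0(Z)=0$. Sufficiency and the rate then follow from Propositions~\ref{prop:prior}--\ref{prop:upper}.

Let $\varrho(\theta)$ be the supremum of the radii of open balls contained in $(\theta+S)\setminus U$, with $\varrho=0$ on $Z$. This function is bounded and positive off $Z$, and $h\ge c\varrho^d$. By the Tarski--Seidenberg theorem, sets defined by first-order formulas over the real field are semialgebraic (Bochnak et al., 1998, Chapter 2). So the graph of $\varrho$ is semialgebraic. It has empty interior, and hence lies in the zero set of a nonzero polynomial $\sum_k\mathsf p_k(\theta)y^k$.

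Let $\mathsf p$ be the first coefficient $\mathsf p_k$ that is not identically zero. Dividing the equation by the corresponding power of $\varrho(\theta)$ shows that $|\mathsf p(\theta)|\le C\varrho(\theta)$ for $\theta\notin Z$ in any fixed compact set. The logarithm of the modulus of a nonzero polynomial is locally integrable, $q_0$ is bounded, and $h=1$ outside a compact set. Hence $\Lambda_n\le\int_{Z^c}-\log h\dd Q_0<\infty$.
\end{proof}

\section{Proofs of Corollaries \ref{cor:geom} and \ref{cor:line}}

\begin{proof}[Proof of Corollary \ref{cor:geom}]
(1) If the supports are disjoint, an interval contained in $U$ lies in one of them, so $Z=\{\theta_1^*,\dots,\theta_t^*\}$. If $0<\theta_l^*-\theta_j^*\le b-a$, then $Z\supseteq[\theta_j^*,\theta_l^*]$, which has positive $Q_0$-measure by $B0$.

(2) Let $\theta$ be at distance $\delta$ from the hyperplane. In the normal direction, $\theta+S$ extends a distance $\delta$ beyond $U$. A set with Lipschitz boundary contains a small cone at each boundary point, so $h(\theta)\ge c\min(1,\delta)^d$. Thus $\Lambda_n$ is bounded, while $\varepsilon_n\to0$.

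(3) We may take $S$ to be the unit ball. Let the $\theta_j^*$ be the vertices of a regular simplex centred at the origin, with $|\theta_j^*|=1/(2d)$. For each $x$ there is $j$ with $x\cdot\theta_j^*\ge|x|\,|\theta_j^*|/d$. If $|x|\le1$, then for this $j$
\[
|x-\theta_j^*|^2\le|x|^2-|x|/d^2+1/(4d^2)<1 .
\]
So $S$ lies in the interior of $U$, and $Z$ contains a neighbourhood of the origin.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:line}]
(1) By Theorem~\ref{th:line} and Proposition~\ref{prop:prior}(3), consistency holds if and only if the last two terms in \eqref{explicit} are $o(\log N)$. For the last term, this is the stated condition on $\Delta-w_N$.

The integral is at least $\frac12\min(1,w_N-w_{\sqrt N})\log N$. For every $k\ge1$ it is at most $(2^{-k}+w_N-w_{N^{2^{-k}}})\log N$. By telescoping, it is $o(\log N)$ if and only if $w_{N^2}-w_N\to0$.

(2) By Fubini's theorem, $\int_1^\infty(w_\infty-w_r)\dd r/r=\int_{\{g>0\}}\log^+(1/g)<\infty$. So $\Lambda_n\asymp1$, and Theorem~\ref{th:line} and Proposition~\ref{prop:prior}(1) apply.

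(3) Here $t\ge2$ and $w_N>\Delta$ eventually, so $\Lambda_n\asymp\log n$. The claim follows from Theorem~\ref{th:line} and Proposition~\ref{prop:prior}(2).
\end{proof}

\end{document}
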